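# Randomness against Quantum Side Information at the Optimal Noise Threshold in the Prepare-and-Broadcast Scenario

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a prepare-and-broadcast experiment, an untrusted channel distributes a qubit message to two untrusted receivers. Sarubi *et al.* proved that an exactly maximal violation of a three-preparation witness certifies two random bits against classical side information. We extend their theorem to nonmaximal violations and to an eavesdropper who purifies the entire state of the receivers. The bounds are in closed form, have the optimal order in the noise, and assume only that the receivers obtain at most one bit of information about the preparation. We then give a four-preparation protocol with random generation inputs that yields two bits without noise and a positive rate at every white-noise visibility above $1/2$, compared with the previously reported onset near $0.659$. No qubit protocol with two binary measurements per receiver has a lower threshold. For visibilities of at least $65/67$ we determine the rate exactly.

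## I. Introduction

A measurement outcome is useful as a private random number only if it is unpredictable to everyone who holds a system correlated with the apparatus. Bell tests establish this without a model of the devices [3]. Semi-device-independent protocols establish it from a bound on what a source communicates [4]. In both settings a certificate is judged by the entropy it provides, the noise it tolerates and the adversary it covers.

The prepare-and-broadcast (PAB) scenario [2] joins the two settings by sending a bounded message to two separated receivers. Sarubi *et al.* [1] showed that the maximal violation of a PAB witness makes the two output bits uniformly random. Their theorem concerns the exact maximum and a classical adversary. Their bounds for this witness below the maximum are numerical, also assume classical side information, and start at visibility $0.674$, or $0.659$ when all statistics are used. They study a quantum adversary numerically for one receiver and prove that the channel environment decouples at the maximum for pure preparations. They leave security against a purification of the preparations open.

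Related results do not settle these questions. With a single receiver, two bits can be certified from a qubit against classical side information, with a reported threshold near $99\%$ visibility, and no randomness survives if source and receiver may share entanglement [5]. Woodhead and Pironio bounded the entropy of one outcome against an adversary attacking a qubit channel [6]. Bipartite Bell tests with two binary settings can give two bits [7], but they become local at visibility $1/\sqrt2$. Analytic bounds for two outcomes are known for the Mermin test with three measuring parties [8, 9]. Those bounds rely on no-signalling from the third party, a constraint that a PAB sender need not obey.

Here we prove three results. First, the witness of Ref. [1] certifies its two bits robustly against quantum side information. Second, a Mermin-type PAB witness certifies randomness at every visibility above $1/2$, with an exactly known rate at low noise. Third, this threshold is optimal. Both certificates hold under the information restriction of Tavakoli *et al.* [10, 11], which is weaker than a qubit bound. Restrictions of this type have been used before for numerical certificates of randomness [11] and of secret key [12].

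Section II defines the witnesses. Section III sets out the adversarial model and states the results, and Sec. IV discusses their scope. Appendices A–D contain the proofs, which are all analytic.

## II. The prepare-and-broadcast scenario and its witnesses

Alice encodes an input $x$ in a message, which a channel distributes to Bob and Charlie. They receive $y,z\in\{0,1\}$ and output $b,c\in\{0,1\}$. We write $B_y$ and $C_z$ for their dichotomic observables and $\langle\cdot\rangle_x$ for expectations under preparation $x$. Define

$$K_0=B_0C_0+B_1C_1,\qquad K_1=B_0C_1-B_1C_0 .$$

The witness of Refs. [1, 2] is

$$W_{\rm PAB}=2\langle K_0\rangle_0+2\langle K_1\rangle_1-\langle K_0+K_1\rangle_2, \tag{1}$$

with classical bound $6$ and quantum maximum $W_Q=8+2\sqrt2$. We also use

$$W_{\rm M}=\langle K_0\rangle_0-\langle K_0\rangle_1+\langle K_1\rangle_2-\langle K_1\rangle_3 . \tag{2}$$

This is Mermin's expression [13] with the setting and outcome of one party replaced by a preparation label. Deterministic responses give $(K_0,K_1)\in\{(\pm2,0),(0,\pm2)\}$, so a classical strategy with a one-bit message has $W_{\rm M}\le4$.

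The algebraic maximum $W_{\rm M}=8$ is attained with the Pauli observables $B_0=C_0=Z$ and $B_1=C_1=X$. The eigenvectors of $K_0$ and $K_1$ with eigenvalues $\pm2$ all lie in the two-dimensional subspace $Y\otimes Y=-1$, so they are images of qubit states under one isometry. We call this the ideal realization. For each $x$ it has unbiased marginals, perfect correlation or anticorrelation at two disjoint pairs of settings, and no correlation at the other two. Each fixed-$x$ behavior is therefore Bell local.

White noise of visibility $v$ maps a behavior $p$ to $p_v=vp+(1-v)p_{\rm unif}$. For the ideal realization it gives $W_{\rm M}=8v$. Throughout, $\log$ has base two and $h$ is the binary entropy.

## III. Randomness certification with quantum side information

### A. General framework

**Definition 1** (quantum adversary). An adversarial strategy consists of states $\rho_x$ on a finite-dimensional space $\mathcal H_B\otimes\mathcal H_C$ and local binary POVMs, such that some operator $\sigma$ satisfies

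$$\rho_x\le\sigma\ \text{ for all }x,\qquad \operatorname{tr}\sigma\le2 . \tag{3}$$

Eve holds the system $E$ of an arbitrary extension of $\rho_x$, and she learns $(x,y,z)$ before measuring it.

By semidefinite duality, Eq. (3) says that a uniformly chosen $x\in\mathcal X$ can be guessed from $BC$ with probability at most $2/|\mathcal X|$. This is the one-bit restriction of Refs. [10, 11].

Every qubit strategy with shared randomness satisfies it. Given weights $\pi_\lambda$, qubit states $\psi_{x,\lambda}\le\mathbb 1$ and channels $\Lambda_\lambda$, give each receiver a copy of $\lambda$ and take

$$\sigma=\sum_\lambda\pi_\lambda|\lambda\lambda\rangle\langle\lambda\lambda|\otimes\Lambda_\lambda(\mathbb 1).$$

Eve may thus hold $\lambda$, the channel environment and a purification of the preparations at the same time. If $\lambda$ takes infinitely many values, the bounds below apply branch by branch and average by convexity.

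A qubit message assisted by entanglement between Alice and the channel is not covered. It cannot be, because dense coding would then transmit $x$ (compare Ref. [5]).

The restriction enters the proofs only through the following observation.

**Lemma 2** (transfer). If $N_x\ge0$ and $\sum_xN_x\le n\mathbb 1$, then $\sum_x\langle N_x\rangle_x\le2n$.

*Proof.* We have $\sum_x\operatorname{tr}\rho_xN_x\le\operatorname{tr}\big(\sigma\sum_xN_x\big)\le2n$. ∎

The operators $N_x$ need not be measured in the experiment. They can be any functions of the unknown observables, which allows a test made on one preparation to constrain another.

For an input $s=(x,y,z)$, let $G(BC|E,s)$ be Eve's optimal probability of guessing $(b,c)$. Let $H(BC|E,s)$ be the conditional von Neumann entropy of the outputs.

### B. Robust two-bit certification with three preparations

**Theorem 3** (two bits against a quantum adversary). Let $s^*=(1,0,0)$ and $0\le\varepsilon\le1$. Every strategy of Definition 1 with $W_{\rm PAB}\ge W_Q-\varepsilon$ satisfies

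$$G(BC|E,s^*)\le\frac{1+3\sqrt{\varepsilon(2-\varepsilon)}}4,\qquad H(BC|E,s^*)\ge2-2h(\varepsilon/2). \tag{4}$$

The main theorem of Ref. [1] is the case of $\varepsilon=0$, a qubit message and classical $E$. Theorem 3 also covers the purifying adversary left open there.

The proof is in Appendix B. One application of Lemma 2 replaces the three-preparation witness by a constraint on the generation state alone,

$$\langle K_1+|K_0|\rangle_1\ge4-\varepsilon . \tag{5}$$

Since only $\rho_1$ appears in Eq. (5), Eve can be given its full purification.

Both bounds in Eq. (4) have the optimal order in $\varepsilon$. In the optimal strategy of Ref. [1], rotate the Bloch vector of preparation $1$ by $\pm\omega$ towards that of preparation $0$, with a uniformly random sign. This costs $\varepsilon=4(1-\cos\omega)$ and gives $\langle B_0C_0\rangle_1=\pm\sin\omega$. If Eve knows the sign, then $G=\frac14+\frac1{16}\sqrt{\varepsilon(8-\varepsilon)}$. If she purifies the mixture, then $H=2-h(\varepsilon/8)$.

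### C. Exact rate and optimal threshold with four preparations

For the witness $W_{\rm M}$, a generation round draws $x$ uniformly. It then draws $(y,z)$ uniformly from $\{(0,1),(1,0)\}$ if $x\in\{0,1\}$, and from $\{(0,0),(1,1)\}$ if $x\in\{2,3\}$. Let $\overline H$ be the average of $H(BC|E,s)$ over these eight inputs, and define

$$R(v)=\inf\{\overline H:\ W_{\rm M}\ge8v\},$$

where the infimum runs over Definition 1. This is the asymptotic rate for independent, identically distributed rounds. It is conditioned on the inputs, so the input randomness may be public or recycled. Random generation inputs are used in the same way for Bell tests in Refs. [14, 15].

**Theorem 4** (threshold and exact rate). Let $q=(1-v)/2$.

(i) $R(v)=0$ for $v\le\frac12$, and for $\frac12\le v\le1$,

$$R(v)\ge\max\Big\{\frac{v-1/2}{\ln2},\ 7v-5.05\Big\}. \tag{6}$$

(ii) For $\frac{65}{67}\le v\le1$,

$$R(v)=2(1-q)\Big[1-h\Big(\frac q{1-q}\Big)\Big]. \tag{7}$$

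The right-hand side of Eq. (7) is an upper bound on $R(v)$ for all $v\ge\frac12$. These statements remain true if Eve must reproduce the complete noisy ideal behavior $p_v$.

Every violation of the classical bound therefore certifies randomness, with a linear onset, and $R(1)=2$. The min-entropy is positive on the same range, because Fano's inequality gives $h(\overline G)+(1-\overline G)\log3\ge\overline H$ for the average guessing probability $\overline G$. Unlike the protocol of Ref. [1], this one needs no preparation that violates a Bell inequality.

The proof is in Appendix C. The attack attaining Eq. (7) applies Pauli noise and reveals $x$ to the receivers in a fraction $q$ of the rounds. These rounds resemble the tagged signals of Ref. [16].

If the message is strictly a qubit, Pauli noise alone is still an available attack. The rate then lies between $R(v)$ and $2-2h(q)$. At $v=0.99$ these two values are $1.899$ and $1.909$ bits.

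The value $1/2$ cannot be lowered by changing the witness, the generation rule or the number of preparations.

**Proposition 5** (optimality of the threshold). Let $p$ be any qubit PAB behavior with two binary measurements per receiver. For $v\le\frac12$, the behavior $p_v$ is a mixture of deterministic classical strategies with a one-bit message. An adversary who knows the mixing variable predicts the outputs at every input.

The proof is in Appendix D.

## IV. Conclusions and outlook

The two-bit certificate of the PAB scenario withstands noise, quantum side information and the replacement of the qubit bound by a one-bit information bound. With four preparations, randomness persists down to visibility $1/2$, the lowest value the scenario allows.

The results have several limits. Theorem 3 is nontrivial only for $W_{\rm PAB}>7+2\sqrt2$, so against a classical adversary the numerical bounds of Ref. [1] cover more of the range of that witness.

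The threshold $1/2$ relies on random generation inputs. To see this, let Charlie always output $0$ and let Bob measure the message along two axes at $60^\circ$. Eigenstates of $B_0$ for $x=0,1$ and of $B_0-B_1$ for $x=2,3$ then give $W_{\rm M}=5$, with deterministic outputs at the input $(0,0,1)$.

The constant $65/67$ is not optimized, although Eq. (7) cannot extend all the way to $v=1/2$. The exact rate at intermediate visibility remains open, as does a finite-size analysis for devices with memory.

## Appendix A: Reduction to two-qubit blocks

A Naimark dilation with fixed pure local ancillas makes the measurements projective. It preserves Eq. (3) and the joint state of the outputs and $E$.

By Jordan's lemma, two Hermitian involutions decompose into common invariant blocks of dimension at most two (see Ref. [17]). We pad each one-dimensional block with an unoccupied dimension. On each joint block $\mathbb C^2\otimes\mathbb C^2$ we can then write

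$$B_y=\cos\theta\,Z+(-1)^y\sin\theta\,X,\qquad C_z=\cos\vartheta\,Z+(-1)^z\sin\vartheta\,X,$$

with $\theta,\vartheta\in[0,\pi/2]$. Define

$$\begin{aligned}
\alpha_0&=\cos\theta\cos\vartheta,&\beta_0&=\sin\theta\sin\vartheta,&P_0&=Z\otimes Z,&Q_0&=X\otimes X,\\
\alpha_1&=\sin\theta\cos\vartheta,&\beta_1&=\cos\theta\sin\vartheta,&P_1&=X\otimes Z,&Q_1&=-Z\otimes X.
\end{aligned}$$

Expanding the products gives

$$\begin{aligned}
K_k&=2(\alpha_kP_k+\beta_kQ_k),\\
B_0C_1+B_1C_0&=2(\alpha_0P_0-\beta_0Q_0),\\
B_0C_0-B_1C_1&=2(\alpha_1P_1-\beta_1Q_1).
\end{aligned}\tag{A1}$$

The operators $P_k$ and $Q_k$ commute with each other and anticommute with $P_{1-k}$ and $Q_{1-k}$. For both values of $k$, $P_kQ_k=-Y\otimes Y$.

A block therefore splits into two sectors of dimension two: $\mathcal S$, where $P_k=Q_k$, and $\mathcal T$, where $P_k=-Q_k$. We denote their projectors by $\Pi_{\mathcal S}$ and $\Pi_{\mathcal T}$. The eigenvalues of $K_k/2$ are $\pm s_k$ on $\mathcal S$ and $\pm t_k$ on $\mathcal T$, where $s_k=\alpha_k+\beta_k$ and $t_k=|\alpha_k-\beta_k|$. Since $\alpha_0\beta_0=\alpha_1\beta_1$ and $\sum_k(\alpha_k^2+\beta_k^2)=1$,

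$$s_0^2+t_1^2=s_1^2+t_0^2=1,\qquad 0\le t_k\le s_k\le1 . \tag{A2}$$

Let $\mathcal D_{yz}$ be the dephasing map of the measurement $(B_y,C_z)$, and let $S$ be the von Neumann entropy. If $E$ purifies $\rho_x$, the conditional output entropy equals $S(\mathcal D_{yz}\rho_x)-S(\rho_x)=D(\rho_x\|\mathcal D_{yz}\rho_x)$ [18]. Data processing then gives, for every extension,

$$H(BC|E,s)\ge D(\rho_x\|\mathcal D_{yz}\rho_x). \tag{A3}$$

We also use

$$I(u)=1-h\Big(\frac{1+u}2\Big)=\frac1{\ln2}\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)} . \tag{A4}$$

On $[-1,1]$ this function is even, convex and increasing in $|u|$, and it satisfies $I(u)\le u^2$.

## Appendix B: Robust certification from $W_{\rm PAB}$

### 1. Transfer to the generation state

**Lemma 6** (single-state constraint). $W_{\rm PAB}\ge W_Q-\varepsilon$ implies Eq. (5).

*Proof.* Take

$$N_0=|K_0|+K_0,\qquad N_1=4-|K_0|+K_1,\qquad N_2=2\sqrt2-K_0-K_1 .$$

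The operators $K_0$ and $K_1$ anticommute and have norm at most $2$, so all three $N_x$ are positive. Their sum is $4+2\sqrt2$. Lemma 2 and $N_0\ge2K_0$ give

$$8+4\sqrt2\ge\sum_x\langle N_x\rangle_x\ge W_{\rm PAB}+4+2\sqrt2-\langle K_1+|K_0|\rangle_1 .$$

Rearranging gives Eq. (5). ∎

### 2. Complementary observables

Define blockwise

$$U_1=(\cos\theta\,X-\sin\theta\,Z)\otimes C_0,\qquad U_2=-B_0\otimes(\cos\vartheta\,X-\sin\vartheta\,Z),$$

and set $O=(U_1+U_2)/2$. The operators $U_1$ and $U_2$ are commuting Hermitian involutions. Each of $U_1$, $U_2$ and $U_1U_2$ anticommutes with $B_0$ or with $C_0$.

**Lemma 7** (operator bound). $K_1+|K_0|\le3+O$.

*Proof.* Expansion gives $2O=s_0(P_1+Q_1)+(\beta_1-\alpha_1)(P_0+Q_0)$.

On $\mathcal T$ we have $O=0$ and $K_1+|K_0|\le2(t_1+t_0)\le2(s_1+t_0)\le2\sqrt2<3$.

On $\mathcal S$ we have $K_1+|K_0|-O=2s_0+(2s_1-s_0)P_1\pm t_1P_0$. By Eq. (A2), its largest eigenvalue is

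$$2s_0+\sqrt{1+4s_1(s_1-s_0)}\le2s_0+\sqrt{5-4s_0}\le3 .$$

The first step uses $(1-s_1)(1+s_1-s_0)\ge0$. The second uses $(3-2s_0)^2-(5-4s_0)=4(1-s_0)^2$. ∎

### 3. Proof of Theorem 3

Lemmas 6 and 7 give $\langle O\rangle_1\ge1-\varepsilon$. Let $F_1,\dots,F_4$ be the projectors $(1\pm U_1)(1\pm U_2)/4$.

For the entropy we use the uncertainty principle with quantum memory [19], in the following direct form. The state $\mathcal D_{00}\rho_1$ commutes with $B_0$ and $C_0$, so measuring $\{F_i\}$ on it gives the uniform distribution. Equation (A3), data processing, subadditivity and convexity of $I$ yield

$$H(BC|E,s^*)\ge2-H\big(\{\langle F_i\rangle_1\}\big)\ge I(\langle U_1\rangle_1)+I(\langle U_2\rangle_1)\ge2I(1-\varepsilon).$$

The last expression equals $2-2h(\varepsilon/2)$.

For the guessing probability, let $\Pi$ project onto an outcome of $(B_0,C_0)$. Anticommutation gives $\Pi F_i\Pi=\Pi/4$, hence $\|\Pi F_i\|=1/2$. The triangle inequality, applied to a purification of any state $\tau$, gives

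$$\sqrt{\operatorname{tr}\tau\Pi}\le\tfrac12\sum_i\sqrt{\operatorname{tr}\tau F_i}.$$

The eigenvalues of $O$ on the four $F_i$ are $1,0,0,-1$. For $0\le\gamma<1$, the Cauchy–Schwarz inequality with weights $1-\gamma,1,1,1+\gamma$ therefore gives

$$\operatorname{tr}\tau\Pi\le\frac12\Big(1+\frac1{1-\gamma^2}\Big)(1-\gamma\operatorname{tr}\tau O).$$

Apply this to the state of $BC$ conditioned on each of Eve's guesses, with $\Pi$ the projector of the guessed outcome. These states average to $\rho_1$, so

$$G\le\frac12\Big(1+\frac1{1-\gamma^2}\Big)\big(1-\gamma(1-\varepsilon)\big).$$

For $0<\varepsilon<1$, put $\delta=\sqrt{\varepsilon(2-\varepsilon)}$ and $\gamma=(1-\delta)/(1-\varepsilon)$. Then $1-\gamma(1-\varepsilon)=\delta$ and $1-\gamma^2=2\delta/(1+\delta)$, so $G\le(1+3\delta)/4$. The case $\varepsilon=0$ follows by taking the limit, and the case $\varepsilon=1$ is trivial. ∎

## Appendix C: The rate certified by $W_{\rm M}$

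### 1. From block inequalities to rates

Let $k=0$ refer to the preparations $x=0,1$ and $k=1$ to $x=2,3$. For a state $\tau$ on one block, let $H_k(\tau)\ge0$ be the average of $D(\tau\|\mathcal D_{yz}\tau)$ over the two generation settings of $k$. We symmetrize in the manner of Ref. [17].

Conjugation by $P_k$ or $Q_k$ sends $B_y$ to $\pm B_{1-y}$ and $C_z$ to $\pm C_{1-z}$. It exchanges the two generation settings and so leaves $H_k$ invariant. Since $H_k$ is convex, averaging $\tau$ over the group generated by these conjugations cannot increase it. The averaged state is diagonal in the joint eigenbasis of $P_k$ and $Q_k$. We call such states *$k$-diagonal*.

A $k$-diagonal state has unbiased marginals, and the expectations of $P_{1-k}$ and $Q_{1-k}$ vanish. By Eq. (A1), both of its generation correlators equal $\pm\chi$, where $\chi=\alpha_k\langle P_k\rangle-\beta_k\langle Q_k\rangle$. Hence

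$$H_k(\tau)=2-I(\chi)-S(\tau). \tag{C1}$$

**Lemma 8** (rate criterion). Fix $\mu,\nu\ge0$ and $g\in\mathbb R$. Suppose that on every block there are positive operators $M_0$ and $M_1$, with $M_k$ a function of $P_k$ and $Q_k$, such that

$$\tfrac\mu2\langle K_k\rangle-H_k(\tau)\le g+\langle M_k\rangle\quad\text{for all $k$-diagonal }\tau, \tag{C2}$$

$$\sum_k(M_k+\overline M_k)\le2\nu\mathbb 1 . \tag{C3}$$

Here $\overline M_k$ is $M_k$ with $(P_k,Q_k)$ replaced by $(-P_k,-Q_k)$. Then $R(v)\ge\mu v-g-\nu$.

*Proof.* The averaging above preserves $\langle K_k\rangle$ and $\langle M_k\rangle$, so Eq. (C2) holds for all $\tau$. Conjugation by $Y\otimes\mathbb 1$ negates $P_k$ and $Q_k$ and preserves $H_k$. Equation (C2) therefore also holds with $(K_k,M_k)$ replaced by $(-K_k,\overline M_k)$.

Pinching onto the blocks commutes with $\mathcal D_{yz}$. By data processing, the right-hand side of Eq. (A3) is at least the weighted average of the relative entropies of the normalized block states.

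Let $N_0,\dots,N_3$ be the direct sums over blocks of $M_0,\overline M_0,M_1,\overline M_1$. Averaging over blocks and over $x$, and then applying Lemma 2, gives

$$\tfrac\mu8W_{\rm M}-\overline H\le g+\tfrac14\sum_x\langle N_x\rangle_x\le g+\nu .\qquad∎$$

### 2. Linear onset

**Proposition 9** (onset). $R(v)\ge(v-\frac12)/\ln2$.

*Proof.* Take $\mu=1/\ln2$, $g=0$, $\nu=\mu/2$ and

$$M_k=\tfrac\mu2\big[\alpha_k^2(1+P_k)+\beta_k^2(1+Q_k)\big].$$

Equation (C3) holds with equality.

To check Eq. (C2), drop the index $k$ and put $\xi=\langle P\rangle$ and $\zeta=\langle Q\rangle$. Subadditivity in Eq. (C1) gives $H\ge I(\xi)+I(\zeta)-I(\chi)$. Since $\alpha+\beta\le1$, we have $|\chi|\le\max\{|\xi|,|\zeta|\}$, so every order of the series (A4) contributes nonnegatively. Keeping only the first order gives $H\ge\frac\mu2(\xi^2+\zeta^2-\chi^2)$.

It therefore suffices to show

$$f_\alpha(\xi)+f_\beta(\zeta)+2\alpha\beta\xi\zeta\ge0,\qquad f_\alpha(\xi)=(\xi-\alpha)^2+\alpha^2\xi(1-\xi).$$

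For $\xi\ge0$, clearly $f_\alpha(\xi)\ge0$. For $\xi<0$,

$$f_\alpha(\xi)=(1-\alpha^2)\xi^2+\alpha^2+\alpha(2-\alpha)|\xi|\ge2\alpha\beta|\xi| .$$

The same bounds hold for $f_\beta(\zeta)$. The cross term is negative only if one of $\xi,\zeta$ is negative, and the corresponding $f$ then dominates it. ∎

### 3. Tangents at high visibility

**Proposition 10** (tangents). Let $\mu\ge7$ and $m=2^\mu$. Define $r>0$ by $r(1+r)=2/m$, and set $\nu=2-2\log(1+r)$. Then $R(v)\ge\nu-\mu(1-v)$ for every $v$.

*Proof.* We apply Lemma 8 with $g=\mu-2\nu$. The parameters satisfy

$$\frac1m\le r\le\frac2m\le\frac1{64},\qquad1.955<\nu<2,\qquad g>0,\qquad2^{-\nu/2}=\frac{1+r}2=\frac1{mr}.$$

*A sufficient condition for Eq. (C2).* Let a $k$-diagonal state have weights $\lambda_\pm$ on the eigenvectors of $K_k/2$ in $\mathcal S$ with eigenvalues $\pm s_k$, and weights $\kappa_\pm$ on those in $\mathcal T$ with eigenvalues $\pm t_k$. Write $w=\kappa_++\kappa_-$ and $\kappa_+-\kappa_-=w\varphi$. Then $\chi=\pm t_k(\lambda_+-\lambda_-)\pm s_kw\varphi$, and convexity gives

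$$I(\chi)\le(1-w)t_k^2+wI(\varphi).$$

Also $S(\tau)=H(\lambda_+,\lambda_-,w)+w[1-I(\varphi)]$. Substituting both into Eq. (C1),

$$H_k(\tau)\ge2-(1-w)t_k^2-w-H(\lambda_+,\lambda_-,w). \tag{C4}$$

Given $n,n'\ge0$, put $n''=\min\{n',n'/2+\mu t_k\}$. Let $M_k(n,n')$ have eigenvalues $n,\ 0,\ n'',\ n'-n''$ on the vectors carrying $\lambda_+,\lambda_-,\kappa_+,\kappa_-$, respectively. Then

$$M_k+\overline M_k=n\Pi_{\mathcal S}+n'\Pi_{\mathcal T},$$

and on $\mathcal T$ we have $\frac\mu2K_k-M_k\le\max\{-n'/2,\ \mu t_k-n'\}$.

Combine Eq. (C4) with the Gibbs inequality $\sum_ip_ia_i+H(p)\le\log\sum_i2^{a_i}$ for $p=(\lambda_+,\lambda_-,w)$. This shows that $M_k(n,n')$ satisfies Eq. (C2) whenever

$$2^{t_k^2}\big(m^{s_k}2^{-n}+m^{-s_k}\big)+2\max\big\{2^{-n'/2},\,m^{t_k}2^{-n'}\big\}\le2^{g+2}. \tag{C5}$$

We now distinguish two types of block.

*Case 1: $\mu|s_0-s_1|>3\nu/2$.* By symmetry assume $s_0>s_1$. Then $m^{s_1-s_0}<2^{-2.93}<0.132$.

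Let $M_0$ be the positive part of $\frac\mu2K_0-g$. It satisfies Eq. (C2) because $H_0\ge0$. Since $g>0$,

$$M_0+\overline M_0=(\mu s_0-g)_+\Pi_{\mathcal S}+(\mu t_0-g)_+\Pi_{\mathcal T}.$$

Choose $M_1=M_1(0,n')$ with $n'=\min\{2\nu,\mu(1-t_0)\}$. Then Eq. (C3) holds, because $\mu-g=2\nu$.

Divide Eq. (C5) for $k=1$ by $m$. The three terms on the left are bounded as follows.

- Since $t_1^2=1-s_0^2\le\mu(1-s_0)$, we have $2^{t_1^2}m^{s_1-1}\le m^{s_1-s_0}<0.132$.
- Since $t_1^2\le\mu s_1$, we have $2^{t_1^2}m^{-s_1-1}\le1/m\le r$.
- The last term is at most $2\max\{1/m,\ m^{t_0+t_1-2},\ m^{t_1-1}2^{-2\nu}\}$. This is below $0.117$, because $t_0+t_1\le\sqrt2$ with $2\cdot128^{\sqrt2-2}<0.117$, while $m^{t_1-1}<0.132$ and $2^{-2\nu}<1/8$.

Their sum is below $\frac14+r\le(1+r)^4/4=2^{g+2}/m$, as required.

*Case 2: $\mu|s_0-s_1|\le3\nu/2$.* Choose $M_k=M_k(n_k,n_k)$ with

$$n_k=\nu+\tfrac23\mu(s_k-s_{1-k})\ge0 .$$

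Equation (C3) holds because $n_0+n_1=2\nu$. By symmetry it is enough to check Eq. (C5) for $k=0$.

Put $t=t_0$, $d=1-s_1$ and $a=1-s_0$. By Eq. (A2), $t^2+s_1^2=1$ and $0\le a\le1-t$. After division by $m2^{-\nu}$, Eq. (C5) becomes $F(a)\le(1+r)^2$, where

$$F(a)=2^{t^2}\big(m^{-(a+2d)/3}+r^2m^a\big)+2\max\big\{r\,m^{(a-d)/3},\ m^{t-1+2(a-d)/3}\big\}.$$

At fixed $t$ this function is convex in $a$, so we only need to check the two endpoints.

*Endpoint $a=1-t$.* Put $\eta=(a+2d)/3=1-(t+2s_1)/3$. By Cauchy–Schwarz, $\eta\ge1-\sqrt5/3$. The second entry of the maximum equals $m^{-\eta}\le2^{-7\eta}<0.291$, and the first is at most $2m^{-2/3}<0.291$. Moreover,

$$2^{t^2}m^{-\eta}\le2^{t-7\eta}=2^{(10t+14s_1)/3-7}\le2^{\sqrt{296}/3-7}<0.417,$$

and $2^{t^2}r^2m^{1-t}\le r^2m\le2r$. Hence $F(1-t)<0.999+2r<(1+r)^2$.

*Endpoint $a=0$.* Put $u=\min\{t^2,0.3\}$. Since $d\ge t^2/2$,

$$2^{t^2}m^{-2d/3}\le2^{-4u/3}\le1-0.8u,$$

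where the last step uses convexity and $2^{-0.4}<0.76$. Next,

$$2^{t^2}r^2\le r^2(1+t^2)\le r^2+0.001u .$$

It remains to bound the maximum. Let $\omega=t-2d/3$. Then $0\le\omega\le t$ and $\omega\le(\sqrt{13}-2)/3<0.54$, so $\omega^2\le u$.

The function $\ell\mapsto(e^\ell-1.9)/\ell^2$ increases for $\ell>0$, because its derivative has the sign of $(\ell-2)e^\ell+3.8\ge3.8-e>0$. Comparing $\ell=\omega\ln m$ with $\ell=0.54\ln m$ gives

$$2m^{\omega-1}\le\frac{3.8}m+\frac{2m^{-0.46}}{0.54^2}\,\omega^2\le2r+0.74u,$$

which also holds trivially at $\omega=0$. Here we used $3.8/m=1.9r(1+r)\le2r$ and $2\cdot128^{-0.46}<0.215$. The other entry of the maximum contributes at most $2r$.

Adding the three bounds gives $F(0)\le(1+r)^2-0.059u\le(1+r)^2$.

The hypotheses of Lemma 8 thus hold on every block, and $R(v)\ge\mu v-g-\nu=\nu-\mu(1-v)$. ∎

### 4. A matching attack

**Proposition 11** (attack). For $\frac12\le v\le1$, some strategy of Definition 1 reproduces the noisy ideal behavior $p_v$ and has $\overline H=2(1-q)[1-h(q')]$, where $q'=q/(1-q)$.

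*Proof.* Mix the following two strategies, giving a flag that identifies the choice to Bob, Charlie and Eve.

With probability $1-q$, use the ideal realization followed by independent $X$ and $Z$ errors on Bob's qubit, each of probability $q'\le\frac12$. Eve keeps the purification. For every $x$ the state has eigenvalues $(1-q')^2$ and $q'^2$ on $\mathcal S$, and $q'(1-q')$ twice on $\mathcal T$. It is therefore dominated by

$$(1-q')^2\Pi_{\mathcal S}+q'(1-q')\Pi_{\mathcal T},$$

which has trace $2(1-q')$. All correlators are multiplied by $1-2q'$ and the marginals stay unbiased. The generation outputs are uniform, so their conditional entropy is $2-2h(q')$.

With probability $q$, give both receivers a classical copy of $x$. They reproduce the Bell-local ideal behavior using shared randomness known to Eve. The sum of the four states dominates each of them and has trace $4$. The conditional entropy is zero.

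The mixture satisfies Eq. (3), since $2(1-q)(1-q')+4q=2$. Its visibility is $(1-q)(1-2q')+q=1-2q=v$. ∎

### 5. Proof of Theorem 4

Proposition 5 gives $R(v)=0$ for $v\le\frac12$. Proposition 9 gives the first bound in Eq. (6). Proposition 10 at $\mu=7$ gives the second, since $\nu>1.955$.

For $\frac{65}{67}\le v<1$, choose $r=q/v\le1/65$. Then $m=2/[r(1+r)]\ge8450/66>128$, so Proposition 10 applies with $\mu=1-\log r-\log(1+r)$. Since $q'=r/(1+r)$, we have $h(q')=\log(1+r)-q'\log r$. Therefore

$$R(v)\ge\nu-2q\mu=2(1-q)\big[1-\log(1+r)\big]+2q\log r=2(1-q)[1-h(q')].$$

At $v=1$, letting $\mu\to\infty$ gives $R(1)\ge2$.

Proposition 11 supplies the matching upper bound. The strategies of Propositions 5 and 11 reproduce $p_v$, while the lower bounds use only $W_{\rm M}$. All statements therefore also hold when the complete behavior is fixed. ∎

## Appendix D: Proof of Proposition 5

We work separately with each value of the shared randomness and dilate the measurements as in Appendix A. Any two binary observables are jointly measurable at visibility $1/\sqrt2$ [20]. Explicitly, for $e_0,e_1=\pm1$, define

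$$J^B_{e_0e_1}=\frac18\Big(\mathbb 1+\frac{e_0B_0+e_1B_1}{\sqrt2}\Big)^2 .$$

These operators are positive, sum to $\mathbb 1$ and satisfy $\sum_{e_0,e_1}e_yJ^B_{e_0e_1}=B_y/\sqrt2$. Define $J^C$ in the same way.

Let the broadcaster apply the original channel, measure $J^B\otimes J^C$, and send the four resulting signs to the receivers as their outputs for the respective settings. This multiplies correlators by $1/2$ and marginals by $1/\sqrt2$. Flipping all four signs together with probability $(1-1/\sqrt2)/2$ leaves the correlators unchanged and brings the marginal factor to $1/2$. The resulting behavior is $p_{1/2}$, and it is generated by a single POVM on Alice's qubit.

The Frenkel–Weiner theorem [21] states that any conditional distribution obtained from one POVM on $d$-level states is a convex combination of those obtained by deterministically encoding and decoding a $d$-valued classical message. With $d=2$, this proves the claim at $v=\frac12$. For smaller $v$, mix in $p_{\rm unif}$, which is a mixture of constant strategies. ∎
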